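\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sub}{\subseteq}
\newcommand{\ser}{\text{\normalfont\ss}}

\begin{document}

\title{Sharp bounds for choosing between incompatible ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(n)$ be the least $k$ such that, given any $k$ pairs of incompatible ideals on a set, a single subset chooses between at least $n$ of the pairs. Brian and Larson placed $I(n)$ between $\frac12 n\log_2 n-O(n)$ and $n\ln n+O(n)$. We prove that
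$$\textstyle I(n+1)\,\le\, \frac12 n\log_2 n+n+1,$$
with equality exactly when $n$ is a power of $2$.

We also show that $I(n)=\frac12 n\log_2 n+n\,\Phi(\log_2 n)+o(n)$, where $\Phi$ is a continuous periodic function. This function is not constant, although all of its values lie between $0.999998$ and $1$.

Finally, we show that $\frac12 n\log_2 n+O(n)$ conditionally convergent series are necessary and sufficient to guarantee that one set of indices sends $n$ of them to infinity. The previous lower bound was linear.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{ideal} on a set $X$ we mean a family of subsets of $X$ that contains the finite sets and is closed under subsets and finite unions. All our ideals are \emph{proper}: they do not contain $X$. Ideals $\I$ and $\J$ are \emph{incompatible} when $X$ is the union of a member of $\I$ and a member of $\J$. A set \emph{chooses} between $\I$ and $\J$ when it belongs to exactly one of them.

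Let $I(n)$ be the least $k$ such that, for any $k$ pairs of incompatible ideals on any set $X$, some $A\sub X$ chooses between at least $n$ of the pairs. The main theorem of Brian and Larson \cite{BL} says that this number exists, and they prove
$$\textstyle \frac12 n\log_2 n-O(n)\,<\,I(n)\,<\,n\ln n+O(n).$$
The lower bound comes from a family of binary trees. The upper bound comes from the inequality $I(n+1)\le H(n)+1$, where $H(n)$ is an extremal function for partitions in hypergraphs. Their conjecture that $H(n)\sim n\ln n$ was proved in 2026 by GPT-5.4 Pro, prompted by Barreto and Price \cite{Epoch,Lean}. So no estimate of $H(n)$ can narrow the gap between the leading terms above, and we know of no earlier improvement to either bound on $I(n)$.

We close this gap and determine the linear term to within $2\cdot10^{-6}n$.

\begin{maintheorem}\
\begin{enumerate}
\item For every $n\ge1$,
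$$\textstyle I(n+1)\,\le\,\frac12 n\log_2 n+n+1,$$
and equality holds if and only if $n$ is a power of $2$.
\item There is a continuous function $\Phi$ of period $1$ such that
$$\textstyle I(n)\,=\,\frac12 n\log_2 n+n\,\Phi(\log_2 n)+o(n).$$
For some constant $c>0$ and all $u\in\R$,
$$c\,|\sin\pi u|\,\le\,1-\Phi(u)\,\le\,1.6\cdot10^{-6}\,|\sin \pi u|.$$
\end{enumerate}
\end{maintheorem}

In particular, the trees of \cite{BL} are optimal at every power of $2$, and there is no constant $C$ with $I(n)=\frac12n\log_2n+Cn+o(n)$. We also obtain $I(7)=14$, which answers a question in \cite{BL}. We do not determine $\Phi$ exactly; a candidate formula appears at the end of Section~\ref{sec:lower}.

Section~\ref{sec:reduction} restates the problem in terms of pairs of finite sets. Section~\ref{sec:upper} contains the upper bound. There we test the pairs against random sets of every density, and then average the resulting inequalities. The main work is to find an average that loses nothing at powers of $2$. Section~\ref{sec:lower} contains the constructions and completes the proof of the Main Theorem.

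In Section~\ref{sec:series} we turn to the problem that motivated \cite{BL}. A set $A\sub\N$ \emph{sends} a series $\sum a_\nu$ \emph{to infinity} if $\sum_{\nu\in A}a_\nu$ is $\infty$ or $-\infty$. Let $\ser(n)$ be the least $k$ such that, among any $k$ conditionally convergent series, some $n$ are sent to infinity by one set. Brian \cite{Brian} proved that $\ser(3)=3$, and an example of Nazarov \cite[Section 3]{Brian} shows that $\ser(4)>4$. The general bounds in \cite[Section 5]{BL} are
$$2n-5\,\le\,\ser(n)\,\le\,I(n).$$
We show that the upper one is correct up to a linear error.

\begin{theorem*}
$\ser(n)=\frac12n\log_2n+O(n)$.
\end{theorem*}

\section{The reduction}\label{sec:reduction}

We use the finite reformulation from \cite[Section 2]{BL}, written with pairs of sets in place of partial functions. Its proof is short, so we include it.

\begin{definition}
A \emph{system} on a finite set $V$ is a finite list of pairs $(P_i,N_i)$ of disjoint nonempty subsets of $V$, with repetitions allowed. A set $G\sub V$ \emph{chooses} a pair if it meets exactly one of its two sets. The \emph{value} of the system is the largest number of pairs chosen by one set. Let $M(n)$ be the supremum of the number of pairs in a system of value at most $n$.
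\end{definition}

\begin{lemma}[Brian--Larson]\label{lem:reduction}
$I(n+1)=M(n)+1$ for every $n\ge1$.
\end{lemma}

\begin{proof}
Given incompatible pairs $(\I_i,\J_i)$ on $X$, $1\le i\le k$, pick $A_i\in\I_i$ with $X\setminus A_i\in\J_i$. Let $V$ be the set of atoms of the Boolean algebra generated by the $A_i$. Let $P_i$ consist of the atoms not in $\I_i$, and $N_i$ of the atoms not in $\J_i$. These sets are nonempty because the ideals are proper. They are disjoint because each atom lies inside $A_i$ or inside its complement. If $G\sub V$ chooses $(P_i,N_i)$, then $\bigcup G$ chooses between $\I_i$ and $\J_i$. Hence $M(n)+1$ pairs of ideals suffice.

Conversely, given a system on $V$, put $X=V\times\N$. Let $\I_i$ consist of the sets having finite intersection with $P_i\times\N$, and define $\J_i$ likewise from $N_i$. These ideals are incompatible. A set $A$ chooses between them exactly when $\{v: A\cap(\{v\}\times\N)\text{ is infinite}\}$ chooses $(P_i,N_i)$. Hence $M(n)$ pairs do not suffice.
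\end{proof}

\section{Averaging over densities: an upper bound for $I(n)$}\label{sec:upper}

The idea of passing to a minimal cover and averaging over its subsets is taken from the upper bound for $H(n)$ in \cite{BL}. Sampling at many densities is also a standard tool for the unique coverage problem \cite{DFHS}. We apply the idea directly to systems.

\begin{lemma}\label{lem:average}
Suppose a system of $k\ge1$ pairs has value at most $n$. Then there are an integer $m$ with $1\le m\le \min\{n,k\}$ and real numbers $a_1,\dots,a_{k-m}\ge1$ such that, for all $t>0$,
\begin{equation}\label{eq:average}
m(1-e^{-t})+2\sum_{i=1}^{k-m}\big(e^{-a_it}-e^{-2a_it}\big)\,\le\,n(1-e^{-mt}).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be a minimal set meeting every $P_i\cup N_i$, and let $m\le n$ be the number of pairs that $S$ chooses. By minimality, each $v\in S$ is the only point of $S$ in some $P_i\cup N_i$, and $S$ chooses that pair. Thus $1\le|S|\le m$.

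Form $G\sub S$ by keeping each point independently with probability $1-e^{-t}$. Each of the $m$ pairs chosen by $S$ is chosen by $G$ with probability at least $1-e^{-t}$. For any other pair, $b=|S\cap P_i|$ and $b'=|S\cap N_i|$ are both positive. Put $a_i=(b+b')/2$. By convexity, $G$ chooses this pair with probability
$$e^{-bt}+e^{-b't}-2e^{-(b+b')t}\,\ge\,2\big(e^{-a_it}-e^{-2a_it}\big).$$
On the other hand, $G$ chooses at most $n$ pairs, and it chooses none when it is empty. It is empty with probability at least $e^{-mt}$. Taking expectations gives \eqref{eq:average}.
\end{proof}

\begin{definition}
A function $\ell:[0,\infty)\to\R$ is \emph{admissible} if $\sum_i c_i\ell(b_i)\ge0$ for every finite sum such that $\sum_ic_i(1-e^{-b_it})\ge0$ for all $t>0$.
\end{definition}

For each $t>0$ the function $a\mapsto1-e^{-at}$ is admissible. Pointwise limits of admissible functions are admissible, and so are their convergent integrals against nonnegative weights. For admissible $\ell$, inequality \eqref{eq:average} becomes
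\begin{equation}\label{eq:ell}
m\,\ell(1)+2\sum_{i=1}^{k-m}\big(\ell(2a_i)-\ell(a_i)\big)\,\le\,n\,\ell(m).
\end{equation}

We would like to take $\ell(a)=\beta+\ln a$, and a short calculation shows that any $\beta\le1+2\ln2$ would give the sharp bound. But an admissible function is finite at $0$, so we must modify the logarithm. We do this without changing its values at $1,2,4,8,\dots$, using a product that vanishes at those points. Admissibility will come from the next lemma. Its proof uses the M\"untz--Legendre basis \cite{BEZ} and a sign-counting argument of the classical Chebyshev--Markov--Stieltjes kind (see \cite{KS}).

\begin{lemma}\label{lem:blaschke}
Let $\mu_1,\dots,\mu_r>0$, and let $u$ be the continuous function on $[0,\infty)$ whose Laplace transform is
$$\frac1z\prod_{j=1}^r\frac{\mu_j-z}{\mu_j+z}.$$
Then $|u(t)|\le1$ for all $t>0$.
\end{lemma}

\begin{proof}
Since $u(t)$ depends continuously on the $\mu_j$, we may assume they are distinct. Let $B_j(z)$ be the product of the first $j$ factors. Let $u_j$ and $e_j$ have Laplace transforms
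$$\frac{B_j(z)}{z}\qquad\text{and}\qquad\frac{\sqrt{2\mu_j}\,B_{j-1}(z)}{\mu_j+z},$$
so that $u_0=1$ and $u_r=u$. The function $e_j(s)$ is a linear combination of $e^{-\mu_1s},\dots,e^{-\mu_js}$. It is orthogonal in $L^2(0,\infty)$ to $e^{-\mu_is}$ for $i<j$, because its transform vanishes at $\mu_i$. It has norm $1$ by Plancherel's theorem, because $|B_{j-1}|=1$ on the imaginary axis. So $e_1,\dots,e_r$ is an orthonormal basis of the real span $E$ of $e^{-\mu_1s},\dots,e^{-\mu_rs}$.

Comparing transforms gives
$$u_{j-1}(t)-u_j(t)=\sqrt{2/\mu_j}\;e_j(t),\qquad u_{j-1}(t)+u_j(t)=\sqrt{2\mu_j}\int_0^te_j(s)\,ds.$$
Fix $t>0$, multiply these identities, and sum over $j$. The result is
$$1-u(t)^2\,=\,2\sum_{j=1}^re_j(t)\int_0^te_j(s)\,ds\,=\,2g(t),$$
where $g$ is the orthogonal projection of $\mathbf 1_{[0,t]}$ onto $E$. It remains to prove the following.

\begin{claim}
$g(t)\ge0$.
\end{claim}

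\begin{proof}[Proof of claim]
Recall that a nonzero combination of $d$ real exponentials has at most $d-1$ real zeros, counted with multiplicity.

Suppose $g(t)<0$, and let $f=\mathbf 1_{[0,t]}-g$. Then $f$ is orthogonal to $E$, and it is positive on both sides of $t$. Moreover, $f$ changes sign at least $r$ times on $(0,\infty)$. For if it changed sign at just $d<r$ points, some nonzero combination of the first $d+1$ exponentials would vanish at those points. These would be its only zeros, and they would be simple. Its product with $f$ would then have constant sign, contradicting orthogonality.

Consequently there are points
$$s_1<\dots<s_p<t<s_{p+1}<\dots<s_r$$
with $g(s_i)=1$ for $i\le p$ and $g(s_i)=0$ for $i>p$. Here $p\ge1$, since $g$ has at most $r-1$ zeros. Put $s_{r+1}=\infty$, where $g$ has limit $0$. For each $i\ne p$ with $1\le i\le r$, Rolle's theorem gives a zero of $g'$ in $(s_i,s_{i+1})$. There is also one in $(s_p,s_{p+1})$, because $g$ has a negative minimum there. Thus the nonzero function $g'\in E$ has $r$ zeros, which is impossible.
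\end{proof}

Hence $u(t)^2\le1$, as required.
\end{proof}

For the rest of the paper, let $\omega=2\pi/\ln2$.

\begin{lemma}\label{lem:certificate}
Let $c_0=\pi/(100\sinh\pi\omega)$. For every integer $m\ge1$ there is an admissible function $\ell$ such that
\begin{enumerate}
\item[(a)] $\ell(1)\le2.381$,
\item[(b)] $\ell(2a)-\ell(a)\ge\ln2$ for all real $a\ge1$, and
\item[(c)] $\ell(m)\le\ell(1)+\ln m-c_0|\sin(\pi\log_2m)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1,\lambda_2,\dots$ be the sequence $1,2,2,4,4,8,8,\dots$, and note that $\sum_j1/\lambda_j=3$. For $a\ge0$ and $x>0$, define
$$\Pi(a,x)=\prod_{j=1}^\infty\frac{\lambda_j-a}{\lambda_j+a+2x},\qquad\psi_x(a)=\frac{1-\Pi(a,x)}{a+x}.$$
The product converges, and each factor has absolute value at most $1$.

Suppose we stop the product after $r$ factors. Lemma~\ref{lem:blaschke}, with $\mu_j=\lambda_j+x$ and $z=a+x$, shows that the corresponding version of $\psi_x(0)-\psi_x(a)$ is
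$$\int_0^\infty(1-u(t))\,e^{-xt}\,(1-e^{-at})\,dt,\qquad\text{where }1-u(t)\ge0.$$
Letting $r\to\infty$, we see that $a\mapsto\psi_x(0)-\psi_x(a)$ is nonnegative and admissible.

Let $w(x)=1+\frac1{200}\cos(\omega\ln x+\theta)$, with $\theta$ to be chosen later. This weight is positive, and $w(2x)=w(x)$. Define
$$\ell(a)=\int_0^\infty\big(\psi_x(0)-\psi_x(a)\big)\,w(x)\,dx.$$
We have $\Pi(0,x)=\prod_j(1+2x/\lambda_j)^{-1}\ge e^{-6x}$, so $\psi_x(0)\le6$. As $\psi_x(a)\ge0$, the integrand is bounded. It is $O(x^{-2})$ as $x\to\infty$, since the first factor of $\Pi(a,x)$ is $O(1/x)$. So the integral converges, and $\ell$ is admissible.

Because $\Pi(1,x)=0$, we have $\psi_x(1)=1/(1+x)$. Therefore
$$\ell(1)\,\le\,1.005\int_0^\infty\Big(\frac{1-e^{-6x}}{x}-\frac1{1+x}\Big)dx\,=\,1.005\,(\gamma+\ln6)\,<\,2.381.$$
Here we used the formula $\gamma=\int_0^\infty\big(\frac1{1+x}-e^{-x}\big)\frac{dx}x$ for Euler's constant, and Frullani's integral. This proves (a).

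For $a\ge1$, write $\ell(a)-\ell(1)=\ell_0(a)-L(a)$, where
$$\ell_0(a)=\int_0^\infty\Big(\frac1{1+x}-\frac1{a+x}\Big)w(x)\,dx,\qquad L(a)=-\int_0^\infty\frac{\Pi(a,x)}{a+x}\,w(x)\,dx.$$

\begin{claim}
$0\le L(2a)\le L(a)$ for all $a\ge1$.
\end{claim}

\begin{proof}[Proof of claim]
The first factor of $\Pi(a,x)$ is at most $0$, and the others come in equal pairs. So $\Pi(a,x)\le0$. Halving the sequence $(\lambda_j)$ has the effect of adjoining the terms $\frac12$ and $1$, whence
$$\Pi(2a,2x)=\frac{a-\frac12}{a+\frac12+2x}\cdot\frac{a-1}{a+1+2x}\cdot\Pi(a,x).$$
Both fractions lie in $[0,1]$. Substituting $2x$ for $x$ gives
$$L(2a)=-\int_0^\infty\frac{\Pi(2a,2x)}{a+x}\,w(x)\,dx,$$
and the claim follows.
\end{proof}

To evaluate $\ell_0$, we use the beta integral
$$\int_0^\infty\Big(\frac1{1+x}-\frac1{a+x}\Big)x^z\,dx=\frac{\pi(a^z-1)}{\sin\pi z}\qquad(|\mathrm{Re}\,z|<1),$$
whose value at $z=0$ is $\ln a$. It gives
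$$\ell_0(a)=\ln a+\frac1{200}\,\mathrm{Re}\left[e^{i\theta}\,\frac{\pi(a^{i\omega}-1)}{i\sinh\pi\omega}\right].$$
Since $2^{i\omega}=1$, we have $\ell_0(2a)-\ell_0(a)=\ln2$, and (b) follows from the claim. Finally, choose $\theta$ so that the bracket is real and nonpositive at $a=m$. As $|m^{i\omega}-1|=2|\sin(\pi\log_2m)|$ and $L(m)\ge0$, we obtain (c).
\end{proof}

\begin{theorem}\label{thm:upper}
Let $c=c_0/(2\ln2)$. For every $n\ge1$,
$$\textstyle M(n)\,\le\,\frac12n\log_2n+n-c\,n\,|\sin(\pi\log_2n)|.$$
\end{theorem}

\begin{proof}
Consider a system of $k\ge1$ pairs with value at most $n$. Take $m$ from Lemma~\ref{lem:average} and then $\ell$ from Lemma~\ref{lem:certificate}. By \eqref{eq:ell}, (b) and (c),
$$(2\ln2)(k-m)\,\le\,(n-m)\ell(1)+n\ln m-c_0n|\sin(\pi\log_2m)|.$$
Now $n\ln m\le n\ln n-(n-m)$. Also $1+2\ln2>2.386$, so (a) gives $1+2\ln2-\ell(1)>\frac1{200}$. Hence
$$(2\ln2)\,k\,\le\,n\ln n+(2\ln2)\,n-\frac{n-m}{200}-c_0n|\sin(\pi\log_2m)|.$$
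To finish, observe that
$$|\sin(\pi\log_2n)|\,\le\,|\sin(\pi\log_2m)|+\frac{2\pi(n-m)}n.$$
This is trivial if $m<n/2$, and otherwise it follows from $\log_2(n/m)\le2(n-m)/n$. Since $2\pi c_0<\frac1{200}$, the theorem follows.
\end{proof}

\section{Lower bounds for $I(n)$}\label{sec:lower}

We start with the tree construction of \cite[Section 4]{BL}, allowing an arbitrary system at the leaves. Let $\Sigma(b)$ be the total number of ones in the binary expansions of $0,1,\dots,b-1$.

\begin{lemma}\label{lem:tree}
$M(bd)\ge b\,M(d)+d\,\Sigma(b)$ for all $b,d\ge1$.
\end{lemma}

\begin{proof}
Take optimal systems of values at most $n_1$ and $n_2$ on disjoint sets $V_1$ and $V_2$, and add $\min\{n_1,n_2\}$ copies of the pair $(V_1,V_2)$. A set that chooses the new pairs misses one of $V_1,V_2$, so the value is at most $n_1+n_2$. Thus
$$M(n_1+n_2)\ge M(n_1)+M(n_2)+\min\{n_1,n_2\}.$$
Separating even and odd numbers shows that $\Sigma(b)=\Sigma(\lfloor b/2\rfloor)+\Sigma(\lceil b/2\rceil)+\lfloor b/2\rfloor$ for $b\ge2$. The lemma follows by induction on $b$.
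\end{proof}

Since $M(1)=1$, we get $M(n)\ge n+\Sigma(n)$. This is the lower bound called $k_n$ in \cite{BL}. When $n$ is a power of $2$, it equals $\frac12n\log_2n+n$. Together with Theorem~\ref{thm:upper} and Lemma~\ref{lem:reduction}, this proves part (1) of the Main Theorem.

For part (2), put
$$\varphi(n)=\frac{M(n)}n-\frac12\log_2n.$$
We use the formula of Trollope \cite{Trollope} and Delange \cite{Delange}: there is a continuous function $\tau$ of period $1$, with $\tau(0)=0$, such that $\Sigma(b)=\frac12b\log_2b+b\,\tau(\log_2b)$ for all $b\ge1$.

\begin{theorem}\label{thm:Phi}
There is a continuous function $\Phi$ of period $1$ such that $\varphi(n)-\Phi(\log_2n)\to0$. It satisfies $\Phi(u)\le1-c|\sin\pi u|$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:tree} says that $\varphi(bd)\ge\varphi(d)+\tau(\log_2b)$. In particular $\varphi$ is bounded below, and $\varphi\le1$ by Theorem~\ref{thm:upper}. Define
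$$\Phi_d(u)=\varphi(d)+\tau(u-\log_2d),\qquad\Phi(u)=\sup_{d\ge1}\Phi_d(u).$$
The $\Phi_d$ are equicontinuous and have period $1$, so $\Phi$ is continuous and has period $1$. Taking $d=n$ gives $\varphi(n)\le\Phi(\log_2n)$.

For fixed $d$, apply the inequality $M(n)\ge M(bd)$ with $b=\lfloor n/d\rfloor$. It gives $\varphi(n)\ge\Phi_d(\log_2n)-o(1)$. By compactness, for each $\varepsilon>0$ the maximum of finitely many $\Phi_d$ is everywhere at least $\Phi-\varepsilon$. Hence $\varphi(n)\ge\Phi(\log_2n)-o(1)$.

It follows that $\Phi(\log_2n)=\lim_{r\to\infty}\varphi(2^rn)$ for each $n$. So Theorem~\ref{thm:upper} gives the last assertion when $u=\log_2n$, and these numbers are dense modulo $1$.
\end{proof}

To bound $\Phi$ from below, we replace the binary branching by a wider one. Substituting into a weighted template, with weights spread evenly over sets of each size, is the method used for $H(n)$ in \cite{Epoch}, and we borrow the word ``frame'' from there.

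\begin{definition}
A \emph{frame} on $\{1,\dots,m\}$ is a system on this set with a nonnegative real weight on each pair, such that the pairs chosen by any set $G$ have total weight at most $m-|G|$.
\end{definition}

\begin{lemma}\label{lem:frame}
Suppose a frame on $\{1,\dots,m\}$ has weights $w_1,\dots,w_s$, with sum $W$. Then $M(md)\ge mM(d)+\sum_i\lfloor dw_i\rfloor$ for every $d\ge1$, and
$$\Phi(\log_2m)\,\ge\,1+\frac Wm-\frac12\log_2m.$$
\end{lemma}

\begin{proof}
Take optimal systems of value at most $d$ on disjoint sets $V_1,\dots,V_m$. For each pair $(P_i,N_i)$ of the frame, add $\lfloor dw_i\rfloor$ copies of $\big(\bigcup_{j\in P_i}V_j,\,\bigcup_{j\in N_i}V_j\big)$. A set that meets $V_j$ precisely for $j\in G$ chooses at most $d|G|$ old pairs and at most $d(m-|G|)$ new ones. This proves the first assertion. For the second, let $d\to\infty$ through powers of $2$, for which $\varphi(d)=1$.
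\end{proof}

Our frames will use sets whose sizes are powers of $2$ at small scales, and $\nu$ times powers of $2$ at large scales. We make the change gradually, which leaves room for some extra pairs. The next lemma measures this room. For an integer $\nu\ge2$, let
$$D(t)=e^{-t}-e^{-\nu t},\qquad h_\nu(t)=\sum_{i\in\Z}D(2^it)\qquad(t>0).$$
The function $h_\nu$ is positive and continuous, and $h_\nu(2t)=h_\nu(t)$.

\begin{lemma}\label{lem:room}
If $0<\eta<\min h_\nu$, then there is an integer $C\ge1$ such that, for all integers $K>2C$ and all $t>0$,
$$\sum_{i=0}^{K-1}D(2^it)\,\ge\,\eta\big(e^{-2^Ct}-e^{-2^{K-C}t}\big).$$
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ so small that
$$\sum_{i<0}D(2^it)+\sum_{i\ge0}D(2^iy)\le\min h_\nu-\eta\qquad\text{whenever }t\le\varepsilon\text{ and }y\ge1/\varepsilon.$$
Put $y=2^Kt$. If $t\le\varepsilon$ and $y\ge1/\varepsilon$, the left side of the desired inequality is at least $\eta$, which suffices.

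If $t>\varepsilon$, the left side is at least $D(t)\ge(1-e^{-\varepsilon})e^{-t}$, and the right side is at most $\eta e^{-(2^C-1)\varepsilon}e^{-t}$. If $y<1/\varepsilon$, the left side is at least $D(y/2)\ge\frac y2e^{-1/\varepsilon}$, and the right side is at most $\eta2^{-C}y$. A large $C$, depending only on $\varepsilon$ and $\eta$, handles both cases.
\end{proof}

\begin{theorem}\label{thm:lower}
For every integer $\nu\ge2$,
$$\textstyle\Phi(\log_2\nu)\,\ge\,1-\frac12\big(\log_2\nu-\min h_\nu\big).$$
Consequently, $1-\Phi(u)\le1.6\cdot10^{-6}|\sin\pi u|$ for all $u$.
\end{theorem}

\begin{proof}
Fix $\eta$, $C$ and $K$ as in Lemma~\ref{lem:room}. Let $m=\nu2^R$, where $R\ge K$ will tend to infinity.

When $2^ja\le m$, let $[a\to2^ja]$ denote the following weighted system on $\{1,\dots,m\}$. For each $b=a,2a,\dots,2^{j-1}a$, we spread weight $m/2$ evenly over all pairs of disjoint $b$-element sets. The total weight is $jm/2$. Given a set $G$, let $q_b$ be the probability that a uniformly random $b$-element set misses $G$. Then $G$ chooses a random pair of disjoint $b$-element sets with probability $2(q_b-q_{2b})$. So the weight that $G$ chooses in $[a\to2^ja]$ telescopes to $m(q_a-q_{2^ja})$.

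Now consider the weighted system
$$\frac1K\sum_{i=0}^{K-1}\Big([1\to2^i]+[\nu2^i\to m]\Big)\,+\,\frac\eta K\,[2^C\to2^{K-C}].$$
Its total weight is $\frac m2\big(R+\eta(1-2C/K)\big)$. The empty set and the whole set choose nothing. For any other $G$, write $q_1=1-|G|/m=e^{-t}$. Since $q_m=0$, the weight chosen by $G$ is
$$mq_1-\frac mK\left(\sum_{i=0}^{K-1}\big(q_{2^i}-q_{\nu2^i}\big)-\eta\big(q_{2^C}-q_{2^{K-C}}\big)\right).$$
For $1\le b\le\nu2^K$ we have
$$q_b=\prod_{j=0}^{b-1}\frac{m-|G|-j}{m-j}=e^{-bt}+O(q_1/m),$$
because the first factor is $q_1$ and each other factor is $q_1+O(1/m)$. The implied constants do not depend on $G$ or $R$. By Lemma~\ref{lem:room}, the chosen weight is therefore at most $(1+O(1/m))(m-|G|)$.

Dividing all weights by a factor $1+O(1/m)$ thus produces a frame, and Lemma~\ref{lem:frame} gives
$$\textstyle\Phi(\log_2\nu)=\Phi(\log_2m)\,\ge\,1-\frac12\log_2\nu+\frac12\eta(1-2C/K)-O(R/m).$$
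Let $R\to\infty$, then $K\to\infty$, and then $\eta\to\min h_\nu$. This proves the first assertion.

For the second, put $u=\log_2\nu$. The Fourier coefficients of $v\mapsto h_\nu(2^v)$ are
$$\int_0^1h_\nu(2^v)e^{2\pi ijv}\,dv=\frac1{\ln2}\int_0^\infty D(t)\,t^{ij\omega}\,\frac{dt}t=\frac{\Gamma(ij\omega)(1-e^{-2\pi iju})}{\ln2}$$
for $j\ne0$, and the mean value is $u$. As $|1-e^{-2\pi iju}|\le2|j||\sin\pi u|$, we get
$$u-\min h_\nu\,\le\,\frac4{\ln2}\,|\sin\pi u|\sum_{j\ge1}j\,|\Gamma(ij\omega)|.$$
From $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ and $\pi\omega=28.477\ldots$, the last sum is less than $5.5\cdot10^{-7}$. This gives the stated bound for $u=\log_2\nu$, and it extends to all $u$ by density and continuity.
\end{proof}

Since $I(n)=M(n-1)+1$ and $\Phi$ is uniformly continuous, Theorems~\ref{thm:Phi} and \ref{thm:lower} prove part (2) of the Main Theorem.

The values $I(1),\dots,I(6)$ were computed in \cite{BL}. Our bounds give several more.

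\begin{corollary}
$I(7)=14$, $I(8)=17$, $I(9)=21$ and $I(13)=34$.
\end{corollary}

\begin{proof}
For $n=6,7,8,12$, the integer part of $\frac12n\log_2n+n$ is $13,16,20,33$, respectively. The first three of these equal $n+\Sigma(n)$.

For $n=12$, we use a frame on $\{1,2,3\}$. Give weight $\frac14$ to each of the three unordered pairs of singletons, and weight $\frac12$ to each of the three pairs consisting of a singleton and its complement. Sets of sizes $1,2,3$ choose weights $2,1,0$, so this is a frame. Lemma~\ref{lem:frame} with $d=4$ gives $M(12)\ge3\cdot8+3\cdot1+3\cdot2=33$.
\end{proof}

Brian and Larson suspected that each inequality in $k_n+1\le I(n+1)\le H(n)+1$ can be strict. Both suspicions are correct. We have $k_{12}=32$, so the first is strict at $n=12$. They show that $H(6)=14$, so the second is strict at $n=6$.

It remains open whether Theorem~\ref{thm:lower} is exact. We conjecture that it is, which would mean that
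$$\Phi(u)=1-\frac u2+\frac12\min_{t>0}\sum_{i\in\Z}\big(e^{-2^it}-e^{-2^{i+u}t}\big).$$

\section{Conditionally convergent series}\label{sec:series}

The inequality $\ser(n)\le I(n)$ from \cite[Section 5]{BL} and the Main Theorem give $\ser(n)\le\frac12n\log_2n+O(n)$. To prove the second theorem of the introduction, we need a matching lower bound.

We first turn finite data into series. The use of rapidly growing blocks of alternating terms goes back to Nazarov's example; see \cite[Section 3]{Brian} and \cite[Section 5]{BL}. The new feature is that the terms in a block come in about $\log_2n$ different sizes.

Fix $n$ and positive integers $j_0\le J$, and let $V=\{1,\dots,n\}\times\{-1,1\}$. For a vector $\epsilon\in\{-1,0,1\}^n$, put
$$P(\epsilon)=\{(r,\epsilon_r):\epsilon_r\ne0\},\qquad N(\epsilon)=P(-\epsilon).$$
We will consider lists of such vectors, each assigned a \emph{level} $j$ with $j_0\le j\le J$.

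\begin{definition}
A \emph{chain} is a sequence $\emptyset=G_{j_0-1}\sub G_{j_0}\sub\dots\sub G_J\sub V$. A vector $\epsilon$ of level $j$ \emph{survives} the chain if $G_j$ meets one of $P(\epsilon)$, $N(\epsilon)$ and $G_{j-1}$ misses the other.
\end{definition}

\begin{lemma}\label{lem:series}
Suppose there is a list of $k$ nonzero vectors, with levels, such that fewer than $n$ of them survive any one chain. Then $\ser(n)>k$.
\end{lemma}

\begin{proof}
Split $\N$ into consecutive intervals $B_1,B_2,\dots$, defined recursively by
$$Q_t=2^t\big(1+|B_1|+\dots+|B_{t-1}|\big),\qquad|B_t|=2tQ_t^J.$$
Let $r(t)\in\{1,\dots,n\}$ be congruent to $t$ modulo $n$, and let $\alpha_{t,j}=Q_t^{j-J}/t$. To a vector $\epsilon$ of level $j$ we associate the series with terms
$$a_\nu=(-1)^\nu\,\epsilon_{r(t)}\,\alpha_{t,j}\qquad(\nu\in B_t).$$
Its partial sums vanish at the end of each block and have absolute value at most $1/t$ within $B_t$, so it converges. It does not converge absolutely, because $|B_t|\alpha_{t,j}\ge1$ and $\epsilon_{r(t)}\ne0$ for infinitely many $t$.

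Let $A\sub\N$, and put $\Delta_t=\sum_{\nu\in A\cap B_t}(-1)^\nu$. The block $B_t$ contributes $\epsilon_{r(t)}\Delta_t\alpha_{t,j}$ to the subseries. For $j_0\le j\le J$, let $G_j$ be the set of $(r,\sigma)\in V$ such that
$$\sigma\Delta_t\alpha_{t,j}\ge2^{-t}\quad\text{for infinitely many $t$ with $r(t)=r$.}$$
These sets form a chain. It suffices to show that if $A$ sends the series of $\epsilon$ to infinity, then $\epsilon$ survives this chain. By symmetry, assume the subseries sums to $+\infty$.

Infinitely many blocks must contribute at least $2^{-t}$, and infinitely many of those share the same $r(t)$. Hence $G_j$ meets $P(\epsilon)$.

Suppose that $G_{j-1}$ meets $N(\epsilon)$. Since $\alpha_{t,j}=Q_t\alpha_{t,j-1}$, infinitely many blocks then contribute at most
$$-2^{-t}Q_t=-\big(1+|B_1|+\dots+|B_{t-1}|\big).$$
Every term has absolute value at most $1$, so the partial sum of the subseries is negative at the end of each such block. This is a contradiction. Hence $G_{j-1}$ misses $N(\epsilon)$, and $\epsilon$ survives.
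\end{proof}

\begin{theorem}
$\ser(n)\ge\frac12n\log_2n-O(n)$.
\end{theorem}

\begin{proof}
Let $j_0$ be a sufficiently large absolute constant, let $n$ be large, and let $J=\lfloor\log_2n\rfloor-2$. For $j_0\le j\le J$, put
$$p_j=\frac{2^j}n,\qquad\delta_j=2^{-j/8},\qquad w_j=\Big\lfloor\frac n2(1-3\delta_j)\Big\rfloor,\qquad y_j=\lceil n2^{-j/2}\rceil.$$
Take $w_j$ random vectors of level $j$. All coordinates are independent, and at level $j$ each coordinate equals $1$ with probability $p_j$, equals $-1$ with probability $p_j$, and is $0$ otherwise. There are $\sum_jw_j=\frac12n\log_2n-O(n)$ vectors in all.

For $G\sub V$, let $g_r\in\{0,1,2\}$ be the number of points of $G$ with first coordinate $r$. At level $j$, the probability that $G$ misses $P(\epsilon)$ is
$$U_j(G)=\prod_{r=1}^n(1-p_jg_r)\,\le\,e^{-p_j|G|},$$
and the same holds for $N(\epsilon)$. Given a chain, put $u_j=U_j(G_{j-1})$. Then $1=u_{j_0}\ge u_{j_0+1}\ge\dots\ge u_J\ge0$.

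\begin{claim}
For $j<J$, a vector of level $j$ survives a fixed chain with probability at most $2(u_j-u_{j+1})$.
\end{claim}

\begin{proof}[Proof of claim]
The probability that $G_j$ misses both $P(\epsilon)$ and $N(\epsilon)$ is the product of $1-2p_j$ over the first coordinates $r$ occurring in $G_j$. This is at least $U_{j+1}(G_j)=u_{j+1}$. That event is contained in the event that $G_{j-1}$ misses $N(\epsilon)$, which has probability $u_j$. So with probability at most $u_j-u_{j+1}$, the set $G_j$ meets $P(\epsilon)$ while $G_{j-1}$ misses $N(\epsilon)$. The other way of surviving is symmetric.
\end{proof}

There are too many chains for a direct union bound, so we record only the part of a chain before it becomes large. For $j_0\le h\le J$, a \emph{pattern of height $h$} consists of sets $\emptyset=G_{j_0-1}\sub\dots\sub G_{h-1}\sub V$ with $|G_{h-1}|\le2y_h$, together with a set $G^*\sub V$ of size $y_h$. Given a pattern, let $Z$ count the following vectors:
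\begin{itemize}
\item[$\circ$] those of level $j<h$ that survive (this depends only on $G_{j-1}$ and $G_j$);
\item[$\circ$] those of level $h$ for which $G_{h-1}$ misses $P(\epsilon)$ or misses $N(\epsilon)$;
\item[$\circ$] those of level $j>h$ for which $G^*$ misses $P(\epsilon)$ or misses $N(\epsilon)$.
\end{itemize}

Every chain gives a pattern whose $Z$ is at least the number of survivors. Indeed, let $h$ be the least $j$ with $|G_j|\ge y_j$, and let $G^*$ be a subset of $G_h$ of size $y_h$. If there is no such $j$, let $h=J$ and choose $G^*$ arbitrarily. In either case $|G_{h-1}|\le2y_h$, and every survivor is counted by $Z$.

\begin{claim}
With probability tending to $1$, every pattern has $Z<n$.
\end{claim}

\begin{proof}[Proof of claim]
Fix a pattern of height $h$. The $w_j$ are nondecreasing, so the previous claim gives
\begin{align*}
\mathbb EZ&\,\le\,2w_h\Big(\sum_{j_0\le j<h}(u_j-u_{j+1})+u_h\Big)+n\sum_{j>h}\exp(-2^{j-h/2})\\
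&\,\le\,n(1-3\delta_h)+n\delta_h\,=\,n(1-2\delta_h),
\end{align*}
provided $j_0$ is large. Since $Z$ is a sum of independent indicators, it satisfies the Chernoff bound
$$\Pr[Z\ge\mathbb EZ+\lambda]\le\exp\Big(-\frac{\lambda^2}{2(\mathbb EZ+\lambda/3)}\Big)$$
(see \cite[Chapter 2]{JLR}). With $\lambda=n-\mathbb EZ$, this yields
$$\Pr[Z\ge n]\,\le\,\exp(-2\delta_h^2n)\,=\,\exp(-2n2^{-h/4}).$$

A pattern is determined by $G_{h-1}$, the level at which each of its points enters, and $G^*$. So the number of patterns of height $h$ is at most
$$\Big(\frac{enh}{y_h}\Big)^{2y_h}\Big(\frac{2en}{y_h}\Big)^{y_h}=\exp\big(O(nh2^{-h/2})\big)\,\le\,\exp(n2^{-h/4}),$$
again provided $j_0$ is large. The probability that some pattern has $Z\ge n$ is therefore at most $\sum_h\exp(-n2^{-h/4})\le J\exp(-n^{3/4})$.
\end{proof}

The expected number of zero vectors is at most $\frac n2\sum_{j\ge j_0}\exp(-2^{j+1})<n/2$. So with probability at least $\frac12$ there are at most $n$ of them. Fix an outcome in which this holds and every pattern has $Z<n$, and discard the zero vectors. There remain $\frac12n\log_2n-O(n)$ vectors, of which fewer than $n$ survive any one chain. Lemma~\ref{lem:series} completes the proof.
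\end{proof}

\end{document}
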